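\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{A short proof that the conditional antipodal pairs property
implies ultra-log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn and Neiman \cite{KN} showed that a measure on a finite Boolean algebra
is {\em ultra-log-concave} if it has the {\em conditional antipodal pairs
property} and its rank sequence has no internal zeros.
Their proof goes through the eigenvalues of the Johnson scheme.
We prove the theorem, including its local form, by an induction that needs
only double counting and the Cauchy--Schwarz inequality.
The same induction gives a short proof of Liggett's theorem \cite{Liggett}
on convolutions.
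\end{abstract}

\section{Introduction}\label{section:intro}

\mn
{\em Antipodal pairs and ultra-log-concavity}

We begin with the definitions needed to state the theorem.
Throughout, $S$ is a set of size $n$, and a {\em measure} on $2^S$ is a
function $\mu:2^S\to[0,\infty)$.
All properties considered here are unaffected by scaling, so we do not
normalize. The {\em rank sequence} of $\mu$ is $(a_0,\ldots,a_n)$, where
$$a_i=\sum\{\mu(X):X\sub S,\ |X|=i\};$$
in particular $a_{-1}=a_{n+1}=0$.
For $I\sub J\sub S$, {\em conditioning} on the interval $[I,J]$ produces
the measure
$$\mu_{I,J}(X)=\mu(I\cup X)\qquad (X\sub J\sm I).$$

A nonnegative sequence $(z_0,\ldots,z_n)$ is {\em log-concave} (LC) if
$z_i^2\geq z_{i-1}z_{i+1}$ for $0<i<n$, and has {\em no internal zeros} if its
support is an interval.
It is {\em ultra-log-concave} (ULC) if it has no internal zeros and
$(z_i/\binom ni)_{i=0}^n$ is LC.
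A measure is called ULC when its rank sequence is.

Let $\alpha_i(\mu)$ be the average of $\mu(X)\mu(S\sm X)$ over the $i$-subsets
$X$ of $S$, and note that $\alpha_i(\mu)=\alpha_{n-i}(\mu)$.
When $n=2k>0$, the {\em antipodal pairs property} (APP) is the inequality
$\alpha_k(\mu)\geq\alpha_{k-1}(\mu)$.
For general $n$, the {\em conditional antipodal pairs property} (CAPP) asks
that $\mu_{I,J}$ have the APP whenever $|J\sm I|$ is even and positive.
(The zero measure has the APP, so intervals of mass zero impose no condition.)
Our purpose is to give a simple proof of

\begin{thm}[Kahn and Neiman {\cite[Theorem 1]{KN}}]\label{main}
If $\mu$ has the CAPP and its rank sequence has no internal zeros,
then $\mu$ is ULC.
\end{thm}

The proof is in Section \ref{section:proof}, and also covers the local version
\cite[Theorem 9]{KN}. It uses no outside results.
First we compare it with earlier work and mention two applications.

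\mn
{\em Earlier work}

Theorem \ref{main} was announced in \cite{KN1} and proved in \cite{KN};
we know of no other proof in the literature.
The argument of \cite{KN} sorts pairs of sets by their intersection and union,
as in Dowling \cite{Dowling}, and adds up instances of the APP so as to bound
$a_{l-1}a_{l+1}$ by a quadratic form in the masses of the $l$-sets.
Most of the work lies in estimating this form. That is done by diagonalizing
it in the Bose--Mesner algebra of the Johnson scheme, inserting the explicit
formula for the eigenvalues, and evaluating an alternating binomial sum.

We keep the sorting of pairs, but add the same inequalities with different
weights, chosen so that a pair $(X,Y)$ is counted $|X\sm Y|$ times.
The sum then splits over the elements of $S$, and compares
$a_l^2-a_{l-1}a_{l+1}$ directly with the corresponding quantities for the
measures obtained by conditioning on the presence of one element.
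No quadratic form remains to be diagonalized.

Induction through such one-element conditionings is a familiar device.
It appears in Garland's method \cite{Garland} and, as differentiation, in the
theory of completely log-concave or Lorentzian polynomials \cite{ALOV,BH}.
The CAPP does not imply the Lorentzian property, however: every measure
supported on a single rank has the CAPP, including the one with generating
polynomial $x_1x_2+x_3x_4$.

\mn
{\em Convolutions and matroids}

Among the consequences of Theorem \ref{main} in \cite{KN} is the following
result, which had been conjectured by Pemantle \cite{Pem}.

\begin{thm}[Liggett {\cite[Theorem 2]{Liggett}}]\label{conv}
If $(x_0,\ldots,x_s)$ and $(y_0,\ldots,y_t)$ are ULC, then so is their
convolution $(\sum_i x_iy_{m-i})_{m=0}^{s+t}$.
\end{thm}

Gurvits \cite{Gurvits} has given a short proof based on mixed volumes.
The derivation in \cite{KN} requires a separate theorem on products of measures.
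Our induction step needs much less than the CAPP, and in
Section \ref{section:conv} we check its hypothesis directly.

Kahn and Neiman also conjectured that uniform measure on the independent sets
of a matroid has the CAPP. By Theorem \ref{main}, this implies Mason's
conjecture \cite{Mason} that such a measure is ULC.
Both statements are now known, the second by \cite{ALOV,BH} and the first as a
consequence of the coefficientwise inequalities of \cite{ACDEHW}
(see also \cite{CCLW}).

\section{Proof of Theorem \ref{main}}\label{section:proof}

The induction is most naturally carried out one rank at a time.

\begin{thm}\label{local}
Let $0\leq l\leq n$, and suppose $\mu_{I,J}$ has the APP for all
$I\subsetneq J\sub S$ with $|I|+|J|=2l$. Then
\begin{equation}\label{ulc}
l(n-l)\,a_l^2\;\geq\;(l+1)(n-l+1)\,a_{l-1}a_{l+1}.
\end{equation}
\end{thm}

For $0<l<n$, (\ref{ulc}) is the log-concavity of $(a_i/\binom ni)$ at $i=l$,
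so Theorem \ref{main} follows.
Moreover, the intervals in the hypothesis have $|J\sm I|=2k$ with
$k=l-|I|=|J|-l\leq\min\{l,n-l\}$.
Hence, if the APP is assumed only when $|J\sm I|\in\{2,4,\ldots,2t\}$, we still
get (\ref{ulc}) for $l\leq t$ and for $l\geq n-t$. This is \cite[Theorem 9]{KN}.

Put $\Delta_l(\mu)=a_l^2-a_{l-1}a_{l+1}$.
Since $(l+1)(n-l+1)=l(n-l)+n+1$, we may rewrite (\ref{ulc}) as
\begin{equation}\label{ulc2}
\Delta_l(\mu)\;\geq\;\frac{n+1}{(l+1)(n-l+1)}\,a_l^2 .
\end{equation}
Say $\mu$ is {\em ULC at $l$} if this holds.
Every measure is ULC at $0$, both sides being $a_0^2$.

For $e\in S$ let $\mu^e=\mu_{\{e\},S}$, a measure on the subsets of an
$(n-1)$-set. Its mass at rank $i-1$ is
$$b_i(e)=\sum\{\mu(X): e\in X,\ |X|=i\}.$$
Finally, let
$$D_{i,j}=\sum_{|X|=i,\;|Y|=j}|X\sm Y|\,\mu(X)\mu(Y).$$
Writing $|X\sm Y|=|X|-|X\cap Y|$ and counting the elements of $X\cap Y$ one at
a time, we have
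\begin{equation}\label{count}
D_{i,j}=i\,a_ia_j-\sum_{e\in S}b_i(e)b_j(e).
\end{equation}

\begin{lemma}\label{step}
Let $1\leq l\leq n$. If $D_{l,l}\geq D_{l+1,l-1}$ and every $\mu^e$ is ULC at
$l-1$, then $\mu$ is ULC at $l$.
\end{lemma}

\begin{proof}
By (\ref{count}), the inequality $D_{l,l}\geq D_{l+1,l-1}$ says
$$l\,a_l^2-(l+1)a_{l-1}a_{l+1}\;\geq\;
\sum_e\big(b_l(e)^2-b_{l-1}(e)b_{l+1}(e)\big)=\sum_e\Delta_{l-1}(\mu^e).$$
Add $a_l^2$ to both sides and apply (\ref{ulc2}) to each $\mu^e$, with
$(n-1,l-1)$ in place of $(n,l)$. This gives
$$(l+1)\Delta_l(\mu)\;\geq\;a_l^2+\frac{n}{l(n-l+1)}\sum_e b_l(e)^2 .$$
Now $\sum_e b_l(e)=l\,a_l$, so $n\sum_e b_l(e)^2\geq l^2a_l^2$ by
Cauchy--Schwarz. Therefore
$$(l+1)\Delta_l(\mu)\;\geq\;\Big(1+\frac{l}{n-l+1}\Big)a_l^2
=\frac{n+1}{n-l+1}\,a_l^2,$$
which is (\ref{ulc2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We use induction on $l$, and may assume $l\geq1$.
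Each $\mu^e$ satisfies the hypothesis of the theorem at $l-1$, since
$(\mu^e)_{I,J}=\mu_{I\cup\{e\},J\cup\{e\}}$, and so is ULC at $l-1$.
By Lemma \ref{step}, it remains to show that $D_{l,l}\geq D_{l+1,l-1}$.

Sort the pairs $(X,Y)$ in these two sums according to $I=X\cap Y$ and
$J=X\cup Y$. In both sums $|I|+|J|=2l$, and pairs with $I=J$ contribute nothing.
So fix $I,J$ with $|I|+|J|=2l$ and $|J\sm I|=2k>0$.
The corresponding pairs are antipodal in $[I,J]$.
Those in $D_{l,l}$ have $|X\sm Y|=|X\sm I|=k$, and those in $D_{l+1,l-1}$ have
$|X\sm Y|=|X\sm I|=k+1$. Their total contributions are thus, respectively,
$$k\binom{2k}{k}\alpha_k(\mu_{I,J})\qquad\mbox{and}\qquad
(k+1)\binom{2k}{k+1}\alpha_{k+1}(\mu_{I,J}).$$
The two coefficients are equal and $\alpha_{k+1}=\alpha_{k-1}$, so the APP says
precisely that the first contribution is at least the second.
\end{proof}

\section{Convolutions of ULC sequences}\label{section:conv}

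Here we deduce Theorem \ref{conv} from Lemma \ref{step}.
We use the standard fact that an LC sequence $z$ with no internal zeros,
extended by zeros to all integers, satisfies
\begin{equation}\label{ratio}
z_{u+1}z_v\geq z_uz_{v+1}\qquad(u<v).
\end{equation}
(If the right side is nonzero, then $z_u,\ldots,z_{v+1}$ are positive and their
successive ratios are nonincreasing.)

\begin{proof}[Proof of Theorem \ref{conv}]
The support of the convolution is a sum of two intervals, so there are no
internal zeros.
Let $S$ be the disjoint union of $A$ and $B$, where $|A|=s$ and $|B|=t$.
Put $p_i=x_i/\binom si$ and $q_j=y_j/\binom tj$.
As in \cite{KN}, we realize the convolution as the rank sequence of
\begin{equation}\label{prod}
\mu(X)=p_{|X\cap A|}\,q_{|X\cap B|}.
\end{equation}
We show by induction on $l$ that every measure of the form (\ref{prod}), with
$p$ and $q$ log-concave and without internal zeros, is ULC at $l$
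(for $0\leq l\leq n$).
Each $\mu^e$ is again of this form, with the first term of $p$ or $q$ removed.
So by Lemma \ref{step} we need only check $D_{l,l}\geq D_{l+1,l-1}$ for
$1\leq l\leq n$.

Let $c_j(e)=a_j-b_j(e)$ be the mass of the $j$-sets that avoid $e$.
Then $D_{i,j}=\sum_e b_i(e)c_j(e)$, and it suffices to prove
$b_l(e)c_l(e)\geq b_{l+1}(e)c_{l-1}(e)$ for each $e$.
By symmetry we may take $e\in A$.
The sequence $y_j=\binom tj q_j$ is LC with no internal zeros, being a termwise
product of two such sequences; we extend it by zeros.
With $w_i=\binom{s-1}{i}$,
$$b_m(e)=\sum_{i=0}^{s-1}w_ip_{i+1}y_{m-1-i},\qquad
c_m(e)=\sum_{i=0}^{s-1}w_ip_iy_{m-i}.$$
Expanding and pairing the terms $(i,j)$ and $(j,i)$ (the $2\times2$
Cauchy--Binet formula, as commonly used in total positivity \cite{Karlin}),
we find that $b_l(e)c_l(e)-b_{l+1}(e)c_{l-1}(e)$ equals
$$\sum_{0\leq i<j\leq s-1}w_iw_j\,(p_{i+1}p_j-p_ip_{j+1})\,
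(y_{l-j}\,y_{l-1-i}-y_{l-1-j}\,y_{l-i}).$$
Both differences are nonnegative by (\ref{ratio}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV}
N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant,
Log-concave polynomials III: Mason's ultra-log-concavity conjecture for
independent sets of matroids,
{\em Proc. Amer. Math. Soc.} {\bf 152} (2024), 1969--1981.

\bibitem{ACDEHW}
F. Ardila-Mantilla, S. Cristancho, G. Denham, C. Eur, J. Huh and B. Wang,
Tree metrics and log-concavity for matroids, arXiv:2601.02547.

\bibitem{BH}
P. Br\"and\'en and J. Huh, Lorentzian polynomials,
{\em Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{CCLW}
S. Cao, K. Chen, Y. Li and Y. Wu,
Dowling's polynomial conjecture for independent sets of matroids,
arXiv:2601.03809.

\bibitem{Dowling}
T. A. Dowling, On the independent set numbers of a finite matroid,
{\em Ann. Discrete Math.} {\bf 8} (1980), 21--28.

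\bibitem{Garland}
H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of
$p$-adic groups, {\em Ann. of Math.} {\bf 97} (1973), 375--423.

\bibitem{Gurvits}
L. Gurvits, A short proof, based on mixed volumes, of Liggett's theorem on the
convolution of ultra-logconcave sequences,
{\em Electron. J. Combin.} {\bf 16} (2009), N5.

\bibitem{KN1}
J. Kahn and M. Neiman, Negative correlation and log-concavity,
{\em Random Structures Algorithms} {\bf 37} (2010), 367--388.

\bibitem{KN}
J. Kahn and M. Neiman, A strong log-concavity property for measures on Boolean
algebras, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 1749--1760.
Theorem numbers refer to arXiv:0907.0243.

\bibitem{Karlin}
S. Karlin, {\em Total Positivity, Vol. I}, Stanford University Press, 1968.

\bibitem{Liggett}
T. M. Liggett, Ultra logconcave sequences and negative dependence,
{\em J. Combin. Theory Ser. A} {\bf 79} (1997), 315--325.

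\bibitem{Mason}
J. H. Mason, Matroids: unimodal conjectures and Motzkin's theorem,
in {\em Combinatorics} (Oxford, 1972), Inst. Math. Appl., 1972, 207--220.

\bibitem{Pem}
R. Pemantle, Towards a theory of negative dependence,
{\em J. Math. Phys.} {\bf 41} (2000), 1371--1390.

\end{thebibliography}

\end{document}
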